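\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bJ}{\mathbf{J}}
\begin{document}

\title{A one-spin second moment proof of the replica-symmetric formula for SK}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the high temperature free energy of the Sherrington-Kirkpatrick
model from a second moment computation for a single spin. It shows that adding
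a spin raises the expected logarithm of the partition function by at least the
replica-symmetric value, up to $O(1/N)$, whatever the Gibbs measure of the
other spins is. Neither the concentration of the overlap nor the fixed point
equation is needed.
\end{abstract}

\section{Introduction}

Let $\beta>0$ and $h\in\mathbb{R}$. The \textbf{Sherrington-Kirkpatrick model}
\cite{SK} on $\Sigma_N:=\{-1,1\}^N$ has the Hamiltonian and partition function
\begin{equation}
H_N(\sigma):=\frac{\beta}{\sqrt2}\sum_{i,j=1}^N g_{ij}\sigma_i\sigma_j
+h\sum_{i=1}^N\sigma_i,\qquad
Z_N:=2^{-N}\sum_{\sigma}\exp[H_N(\sigma)],\label{SK}
\end{equation}
where the $g_{ij}$ are independent centered Gaussians of variance $1/N$. With
a standard Gaussian $Z$, put
\[
\Phi(\beta,q):=E\log\cosh(h+\beta\sqrt q\,Z)+\frac{\beta^2(1-q)^2}{4},\qquad
\RS(\beta,h):=\inf_{q\geq0}\Phi(\beta,q).
\]
We prove the following classical result, which is Theorem 1 of Bolthausen
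\cite{Bo}.

\begin{theorem}
\label{Th_main}There is a constant $\beta_0>0$ such that for every
$\beta\leq\beta_0$ and every $h\in\mathbb{R}$, almost surely,
\[
f(\beta,h):=\lim_{N\to\infty}\frac1N\log Z_N
=\lim_{N\to\infty}\frac1N\EE\log Z_N=\RS(\beta,h).
\]
\end{theorem}

The upper bound $f\leq\RS$ is due to Guerra \cite{Gu}. It holds for all
$\beta$ and takes a few lines, so the difficulty is in the lower bound.
Talagrand \cite{Ta98}, \cite{TaBook} obtained the formula by the cavity
method. Bolthausen's proof is a second moment argument, conditioned on an
iterative solution of the TAP equations, and it was refined by Brennecke and
Yau \cite{BY}. Recent preprints treat the whole de Almeida-Thouless region
\cite{Lo}, \cite{KN2}.

The shortest proofs we know are those of Guerra and Toninelli \cite{GT} and of
Lata{\l}a \cite[Section 1.4]{TaBook}; see also \cite{KN1}. Both show that the
overlap concentrates, along Guerra's interpolation, at a solution of
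$q=E\tanh^2(h+\beta\sqrt qZ)$. To do so, they differentiate a functional of
two replicas along the interpolation, control the resulting expression in four
replicas, integrate a differential inequality, and bound an exponential moment
of the overlap at the starting point. A recent alternative \cite{MRS} gets the
concentration from a logarithmic Sobolev inequality for the Gibbs measure.

The proof given here has none of these steps, because it does not prove that
the overlap concentrates. The lower bound comes from an inequality which holds
for \textit{every} probability measure on a sphere (Proposition
\ref{Prop_cavity}). Its proof uses Jensen's inequality, Taylor's formula to
second order, and two explicit Gaussian integrals.

Several ingredients are borrowed. The recursion in $N$ is the scheme of
Aizenman, Sims and Starr \cite{ASS}. That a small variance of the overlap
leads to the replica-symmetric solution goes back to Pastur and Shcherbina
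\cite{PS}. Our Lemma \ref{Le_moment} is a relative of the central limit
theorems for cavity fields in \cite[Section 1.5]{TaBook}, \cite{Cha},
\cite{Chen}, and centering at the Gibbs mean before taking a second moment is
also the guiding idea of \cite{Bo}. What appears to be new is that the error
in such a Gaussian approximation need not be shown to vanish: it is absorbed
by a positive term which is already present in the recursion.

\medskip\noindent\textbf{Assumptions and notation: }Boldface letters are
vectors, $\bx\cdot\bx'$ is the Euclidean inner product, and
$\bx\otimes\bx:=(x_ix_j)_{i,j}$. Throughout, $\mu$ is a finitely supported
probability measure on the unit sphere of some $\mathbb{R}^d$, and
$\langle\cdot\rangle$ is the average over independent $\bx,\bx'$ with law
$\mu$. We attach to $\mu$ its mean, and the mean and variance of the overlap:
\[
\bm:=\langle\bx\rangle,\qquad q:=\langle\bx\cdot\bx'\rangle=|\bm|^2\in[0,1],
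\qquad v:=\langle(\bx\cdot\bx'-q)^2\rangle .
\]
The vectors $\bz\in\mathbb{R}^d$ and $\bw\in\mathbb{R}^{d\times d}$ are
standard Gaussian. We write $E$ for the expectation over $Z,\bz,\bw$, and
$\EE$ for the expectation over all the disorder. The constant $C$ and the
constants in $O(\cdot)$ are absolute. In particular, they do not depend on $h$,
$d$ or $\mu$.

\medskip\noindent\textbf{Outline of the argument: }The increment
$\EE\log Z_{N+1}-\EE\log Z_N$ is a difference of two terms, one for adding a
spin and one for rescaling the couplings. In both, we center at the Gibbs mean
and replace the average over the centered part by its Gaussian approximation.
This produces
\[
\Phi(\beta,q)+\frac{\beta^2}{4}\,v,
\]
where $q$ and $v$ belong to the Gibbs measure, and are therefore random and
unknown. The replacement costs at most $O(\beta^4v)$. For small $\beta$, the
gain $\beta^2v/4$ pays for it, and $\Phi(\beta,q)\geq\RS(\beta,h)$ regardless
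of the value of $q$.

\section{The recursion in the number of spins}

For $b>0$, define
\begin{equation}
\mathcal{P}_b(\mu):=E\log\big\langle\cosh(h+b\,\bz\cdot\bx)\big\rangle
-E\log\Big\langle\exp\Big[\frac{b}{\sqrt2}\,\bw\cdot(\bx\otimes\bx)\Big]
\Big\rangle.\label{P_def}
\end{equation}
Let $H_N'$ and $Z_N'$ be given by (\ref{SK}), but with $g_{ij}$ of variance
$1/(N+1)$. Let $\mu_N$ be the law of $\bx=\sigma/\sqrt N$ under the Gibbs
measure of $H_N'$.

\begin{lemma}
[\cite{ASS}]\label{Le_ASS}With $b:=\beta\sqrt{N/(N+1)}$, one has
\[
\EE\log Z_{N+1}-\EE\log Z_N=\EE\,\mathcal{P}_b(\mu_N).
\]
\end{lemma}

\begin{proof}
Separating the last spin $\varepsilon$ gives
\[
H_{N+1}(\sigma,\varepsilon)=H_N'(\sigma)+\varepsilon(h+b\,\bz\cdot\bx)
+\frac{\beta}{\sqrt2}\,g_{N+1,N+1},
\]
where $z_i:=\sqrt{(N+1)/2}\,(g_{i,N+1}+g_{N+1,i})$ are standard Gaussians,
independent of each other and of $H_N'$. The last summand has mean zero.
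Averaging over $\varepsilon$, we see that $\EE\log(Z_{N+1}/Z_N')$ is the
expectation of the first term in (\ref{P_def}). Next, since
$\frac1N=\frac1{N+1}+\frac1{N(N+1)}$, we can realize $H_N$ as
\[
H_N(\sigma)=H_N'(\sigma)+\frac{b}{\sqrt2}\,\bw\cdot(\bx\otimes\bx)
\]
with $\bw$ independent of $H_N'$. Hence $\EE\log(Z_N/Z_N')$ is the expectation
of the term subtracted in (\ref{P_def}).
\end{proof}

\section{Estimates for the free energy}

The theorem rests on two inequalities, of which the second is Guerra's.

\begin{proposition}
\label{Prop_cavity}For all $\mu$, $h$ and $0<b\leq1$,
\[
\mathcal{P}_b(\mu)\geq\Phi(b,q)+\Big(\frac{b^2}{4}-Cb^4\Big)v.
\]
\end{proposition}

\begin{proposition}
[\cite{Gu}]\label{Prop_Guerra}For all $\beta,h,N$, one has
$\EE\log Z_N\leq N\RS(\beta,h)$.
\end{proposition}

We first deduce Theorem \ref{Th_main}. Let $\beta\leq1$, and let $b$ be as in
Lemma \ref{Le_ASS}. By Jensen's inequality,
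$E\log\cosh(y+sZ)\leq\log\cosh y+s^2/2$, so that for $q\in[0,1]$
\[
\Phi(\beta,q)-\Phi(b,q)\leq(\beta^2-b^2)\Big(\frac q2+\frac{(1-q)^2}{4}\Big)
\leq\frac{\beta^2}{2(N+1)}.
\]
Write $v_N$ for the overlap variance of $\mu_N$. Lemma \ref{Le_ASS} and
Proposition \ref{Prop_cavity} give
\begin{equation}
\EE\log Z_{N+1}-\EE\log Z_N\geq\RS(\beta,h)-\frac{\beta^2}{2(N+1)}
+\Big(\frac{b^2}{4}-Cb^4\Big)\EE v_N.\label{increment}
\end{equation}
Choose $\beta_0\in(0,1]$ with $C\beta_0^2\leq1/4$. For $\beta\leq\beta_0$, the
last term is nonnegative. We sum over $N$, starting from
$\EE\log Z_1=\log\cosh h=\Phi(\beta,0)-\beta^2/4$. Together with Proposition
\ref{Prop_Guerra}, this yields
\begin{equation}
0\leq\RS(\beta,h)-\frac1N\EE\log Z_N\leq\frac{\beta^2(1+\log N)}{2N}.
\label{rate}
\end{equation}
Finally, $N^{-1}\log Z_N$ is a Lipschitz function of the standard Gaussians
$\sqrt Ng_{ij}$, with constant $\beta/\sqrt{2N}$. By Gaussian concentration,
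it deviates from its mean by more than $t$ with probability at most
$2\exp[-t^2N/\beta^2]$. The Borel-Cantelli lemma gives the almost sure
convergence, and Theorem \ref{Th_main} follows.

\section{Proofs of the propositions}

\begin{proof}
[Proof of Proposition \ref{Prop_cavity}]Put
\begin{equation}
X(\bz):=\mathrm{e}^{-b^2(1-q)/2}\big\langle\mathrm{e}^{b\,\bz\cdot(\bx-\bm)}
\big\rangle.\label{X_def}
\end{equation}
Lemma \ref{Le_moment} below says that
$E[p(b\,\bz\cdot\bm)\log X(\bz)]=O(b^4v)$ whenever $|p|,|p'|,|p''|\leq1$. We
apply it to both terms in (\ref{P_def}).

For the first term, let $Y:=h+b\,\bz\cdot\bm$ and
$\pi(t):=\mathrm{e}^t/(2\cosh t)$. Then
\[
\big\langle\cosh(h+b\,\bz\cdot\bx)\big\rangle=\mathrm{e}^{b^2(1-q)/2}\cosh(Y)
\big[\pi(Y)X(\bz)+\pi(-Y)X(-\bz)\big].
\]
As $\pi(Y)+\pi(-Y)=1$, the logarithm of the square bracket is at least
\[
\pi(Y)\log X(\bz)+\pi(-Y)\log X(-\bz).
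\]
Both summands have expectation $O(b^4v)$. For the first, use the lemma with
$p=\pi(\cdot+h)$. For the second, replace $\bz$ by $-\bz$ and use
$p=\pi(\cdot-h)$. Since $\bz\cdot\bm$ has the law of $\sqrt qZ$, we get
\begin{equation}
E\log\big\langle\cosh(h+b\,\bz\cdot\bx)\big\rangle\geq
E\log\cosh(h+b\sqrt qZ)+\frac{b^2}{2}(1-q)-O(b^4v).\label{first}
\end{equation}

For the second term, the lemma with $p=1$ reads
\[
E\log\big\langle\mathrm{e}^{b\,\bz\cdot\bx}\big\rangle
=\frac{b^2}{2}(1-q)+O(b^4v).
\]
We use this for the unit vectors $\bx\otimes\bx$, with $b/\sqrt2$ in place of
$b$. Their overlap is $(\bx\cdot\bx')^2$. It has mean $q^2+v$, and variance at
most $\langle((\bx\cdot\bx')^2-q^2)^2\rangle\leq4v$. Hence
\begin{equation}
E\log\Big\langle\exp\Big[\frac{b}{\sqrt2}\,\bw\cdot(\bx\otimes\bx)\Big]
\Big\rangle=\frac{b^2}{4}(1-q^2-v)+O(b^4v).\label{second}
\end{equation}
Subtract (\ref{second}) from (\ref{first}), and use $2(1-q)-(1-q^2)=(1-q)^2$.
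\end{proof}

\begin{proof}
[Proof of Proposition \ref{Prop_Guerra}]We recall Guerra's argument. Fix any
number $q\geq0$, let $\bz\in\mathbb{R}^N$ be independent of the $g_{ij}$, and
for $t\in[0,1]$ put
\[
\varphi(t):=\frac1N\EE\log2^{-N}\sum_\sigma\exp\Big[\beta\sqrt{\frac t2}
\sum_{i,j}g_{ij}\sigma_i\sigma_j
+\sum_i\big(h+\beta\sqrt{(1-t)q}\,z_i\big)\sigma_i\Big].
\]
The exponent has covariance $N\beta^2(tR^2/2+(1-t)qR)$, where
$R:=\sigma\cdot\sigma'/N$. Writing $\langle\cdot\rangle_t$ for its Gibbs
average, Gaussian integration by parts gives, for $0<t<1$,
\[
\varphi'(t)=\frac{\beta^2}{4}\EE\big\langle(1-2q)-(R^2-2qR)\big\rangle_t
=\frac{\beta^2}{4}\Big[(1-q)^2-\EE\big\langle(R-q)^2\big\rangle_t\Big].
\]
Therefore
$N^{-1}\EE\log Z_N=\varphi(1)\leq\varphi(0)+\beta^2(1-q)^2/4=\Phi(\beta,q)$.
\end{proof}

\section{The technical lemma}

\begin{lemma}
\label{Le_moment}Let $0<b\leq1$, let $X=X(\bz)$ be given by (\ref{X_def}), and
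let $p\in C^2(\mathbb{R})$ satisfy $|p|,|p'|,|p''|\leq1$. Then
\[
E\big[p(b\,\bz\cdot\bm)\log X\big]=O(b^4v).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, $X\geq\mathrm{e}^{-1/2}>1/2$, and therefore
\[
|\log X-(X-1)|\leq(X-1)^2.
\]
So it suffices to show that $E[p(b\,\bz\cdot\bm)(X-1)]$ and $E(X-1)^2$ are
$O(b^4v)$. Put
\[
r:=b^2(\bx\cdot\bx'-q),\qquad a:=b^2(\bx\cdot\bm-q),\qquad
a':=b^2(\bx'\cdot\bm-q).
\]
Under $\langle\cdot\rangle$, these variables are centered and bounded by $2$.
Their second moments are at most $b^4v$, because $a$ and $a'$ are conditional
expectations of $r$. The vectors $\bu:=b(\bx-\bm)$ and $\bu':=b(\bx'-\bm)$
satisfy
\[
b\,\bu\cdot\bm=a,\qquad|\bu|^2=b^2(1-q)-2a,\qquad\bu\cdot\bu'=r-a-a'.
\]
The formula
$E[\mathrm{e}^{\bz\cdot\bu}F(\bz)]=\mathrm{e}^{|\bu|^2/2}EF(\bz+\bu)$, applied
to $\bu$ and to $\bu+\bu'$, now gives
\[
E\big[p(b\,\bz\cdot\bm)X\big]
=\big\langle\mathrm{e}^{-a}Ep(b\,\bz\cdot\bm+a)\big\rangle,\qquad
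EX^2=\big\langle\mathrm{e}^{r-2a-2a'}\big\rangle.
\]
Both right-hand sides have the form $\langle\psi(U)\rangle$, where
$\langle U\rangle=0$, $|U|\leq10$, $\langle U^2\rangle=O(b^4v)$, and
$\psi''=O(1)$ on $[-10,10]$. By Taylor's formula, such an average equals
$\psi(0)+O(b^4v)$. Thus
\[
E\big[p(b\,\bz\cdot\bm)(X-1)\big]=O(b^4v),\qquad EX^2-1=O(b^4v).
\]
The first estimate includes the case $p=1$, so that also
$E(X-1)^2=(EX^2-1)-2E(X-1)=O(b^4v)$.
\end{proof}

\section{Comments}

The proof of Theorem \ref{Th_main} is complete. We add two remarks on the
scope of the method.

\medskip\noindent\textbf{On the range of $\beta$: }We have not optimized $C$,
and the resulting $\beta_0$ is small. However, (\ref{increment}) holds for all
$\beta\leq1$, so it gives $f=\RS$ in this range whenever $\EE v_N\to0$. The
following induction shows that this is the case for all $\beta<1$ and all $h$.
It follows the scheme of \cite[Section 3]{ABSY}, with the Gaussian Poincar\'e
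inequality in place of It\^o's formula. For related cavity estimates on the
covariance matrix, see \cite{DHMR}.

Let $s:=\beta^2/(N+1)$. For $n\leq N$, consider $n$ spins with Hamiltonian
$\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i$, where the $J_{ij}$ are
independent centered Gaussians of variance $s$. Let $M$ be the covariance
matrix of the spins under the Gibbs measure, and $\|M\|$ its Hilbert-Schmidt
norm. Let $S_n$ be the supremum of $\EE\|M\|^2$ over all deterministic fields
$(h_i)$, with $S_0:=0$.

For $j\geq2$, the Gibbs mean of $\sigma_j$ given $\sigma_1=\pm1$ has the form
$u_j(\pm\bJ)$, where $\bJ:=(J_{1k})_{k\geq2}$. Hence
$|M_{1j}|\leq|u_j(\bJ)-u_j(-\bJ)|/2$. Integrating over $\bJ$ only, the
symmetry of its law and the Poincar\'e inequality give
\[
\EE_{\bJ}M_{1j}^2\leq\operatorname{Var}_{\bJ}(u_j)\leq
s\sum_{k\geq2}\EE_{\bJ}(\partial_ku_j)^2.
\]
Now $(\partial_ku_j)_{j,k\geq2}$ is the covariance matrix of a system of $n-1$
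spins whose fields $h_k+J_{1k}$ are independent of its couplings. So
$\EE\sum_{j\geq1}M_{1j}^2\leq1+sS_{n-1}$, and the same holds for every row.
This proves $S_n\leq N+\beta^2S_{n-1}$, whence $S_N\leq N/(1-\beta^2)$. For
$n=N$ and $h_i=h$, the Gibbs measure has the same law as that of $H_N'$, and
\[
v_N=\frac{\|M\|^2}{N^2}+\frac{2\,\bm\cdot M\bm}{N}
\leq\frac{\|M\|^2}{N^2}+\frac{2\|M\|}{N}.
\]
Therefore $\EE v_N\to0$, as claimed.

\medskip\noindent\textbf{On what the argument does not give: }The proofs by
overlap concentration yield more than Theorem \ref{Th_main}. They show that
the mean square deviation of the overlap from the solution of the fixed point
equation is of order $1/N$, and they remove the logarithm in (\ref{rate}); see
\cite{TaBook}, \cite{KN1}. The present proof is shorter because it aims only
at the free energy. For that, the infimum in the definition of $\RS$ makes it
unnecessary to locate the overlap.

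\begin{thebibliography}{99}

\bibitem{ABSY}Adhikari, A., Brennecke, C., von Soosten, P., and Yau, H.-T.:
\textit{Dynamical approach to the TAP equations for the
Sherrington-Kirkpatrick model.} arXiv:2102.10178.

\bibitem{ASS}Aizenman, M., Sims, R., and Starr, S. L.: \textit{Extended
variational principle for the Sherrington-Kirkpatrick spin-glass model.} Phys.
Rev. B \textbf{68}, 214403 (2003).

\bibitem{Bo}Bolthausen, E.: \textit{A Morita type proof of the
replica-symmetric formula for SK.} arXiv:1809.07972.

\bibitem{BY}Brennecke, C., and Yau, H.-T.: \textit{The replica symmetric
formula for the SK model revisited.} arXiv:2109.07354.

\bibitem{Cha}Chatterjee, S.: \textit{Spin glasses and Stein's method.} Probab.
Theory Related Fields \textbf{148}, 567--600 (2010).

\bibitem{Chen}Chen, W.-K.: \textit{Central limit theorems for cavity and local
fields of the Sherrington-Kirkpatrick model.} Electron. J. Probab.
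\textbf{18}, no. 2, 1--25 (2013).

\bibitem{DHMR}Du, H., Huang, B., Mohanty, S., and Rajaraman, A.:
\textit{Sampling from the Sherrington-Kirkpatrick model up to criticality.}
arXiv:2610.17717.

\bibitem{Gu}Guerra, F.: \textit{Sum rules for the free energy in the mean
field spin glass model.} Fields Inst. Commun. \textbf{30}, 161--170 (2001).

\bibitem{GT}Guerra, F., and Toninelli, F. L.: \textit{Quadratic replica
coupling in the Sherrington-Kirkpatrick mean field spin glass model.} J. Math.
Phys. \textbf{43}, 3704--3716 (2002).

\bibitem{KN1}Kusuoka, S., and Nakajima, S.: \textit{A note on Lata{\l}a's
argument in SK model.} arXiv:2607.23427.

\bibitem{KN2}Kusuoka, S., and Nakajima, S.: \textit{A quantitative
replica-symmetric bound for Sherrington-Kirkpatrick model in the entire de
Almeida-Thouless region.} arXiv:2608.23413.

\bibitem{Lo}Lopatto, P.: \textit{Replica symmetry up to the de
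Almeida-Thouless line in the Sherrington-Kirkpatrick model.} arXiv:2604.11921.

\bibitem{MRS}Mordecki, E., Rahman, A. A., and S\'aenz, M.: \textit{A
contiguity approach to replica symmetric marginals.} arXiv:2608.12309.

\bibitem{PS}Pastur, L. A., and Shcherbina, M. V.: \textit{Absence of
self-averaging of the order parameter in the Sherrington-Kirkpatrick model.}
J. Stat. Phys. \textbf{62}, 1--19 (1991).

\bibitem{SK}Sherrington, D., and Kirkpatrick, S.: \textit{Solvable model of a
spin-glass.} Phys. Rev. Lett. \textbf{35}, 1792--1796 (1975).

\bibitem{Ta98}Talagrand, M.: \textit{The Sherrington-Kirkpatrick model: a
challenge for mathematicians.} Probab. Theory Related Fields \textbf{110},
109--176 (1998).

\bibitem{TaBook}Talagrand, M.: \textit{Mean field models for spin glasses.
Volume I.} Springer, Berlin, 2011.

\end{thebibliography}
\end{document}
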